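# On the minimal sets of scattering data for the mKdV equations related to Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Lax operator of the mKdV equations related to an arbitrary affine Kac–Moody algebra of rank $r$, twisted or not. Its known minimal set of scattering data consists of $2r$ reflection coefficients on two rays. We find how many of them are needed. The answer is $r$ if the moments of the potential $Q$ satisfy Carleman's condition, for instance if $Q$ decays exponentially. It is $2r$ in the moment classes where this condition fails. For $A_{n-1}^{(1)}$ we give $n-1$ coefficients which determine all the others with no further assumption. For the other algebras we fix the conserved vector $\int Q\,dx$, which may be zero or generic. Thus the ten functions for $A_5^{(1)}$ reduce to five, generically taken on a single ray, and the six functions for $A_5^{(2)}$ reduce to three. The Riemann–Hilbert problem is not assumed to be regular. The reduced sets determine $Q$ in the presence of spectral singularities, and also in the presence of eigenvalues if $Q$ decays faster than every exponential.

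## 1. Introduction

This paper continues the study of Lax operators with Mikhailov's $\mathbb Z_h$ reduction [1]. Their spectral theory rests on the fundamental analytic solutions (FAS) of Shabat [2] and of Beals and Coifman [3], adapted to Coxeter reductions by Gerdjikov and Yanovski [4]. For $A_5^{(1)}$ and $A_5^{(2)}$, Gerdjikov [5] showed that a Schwartz potential with a regular Riemann–Hilbert problem (RHP) is determined by either of two minimal sets $\mathcal T_1,\mathcal T_2$. Each consists of $2r$ functions on two neighbouring rays. The series $A_r^{(1)}$ and the exceptional untwisted algebras were then treated in [6, 7], with sets of the same size.

A reality condition on the potential halves these data by complex conjugation, see e.g. [8]. We work with arbitrary complex potentials, for which we know of no smaller sets. We show that half of $\mathcal T_1$ suffices in every quasi-analytic moment class. We also show that neither the number of functions nor the decay condition can be improved.

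Our starting point is the observation of Beals and Coifman [3] that the Taylor series of the sewing functions at $\lambda=0$ are not independent. We combine it with the Coxeter symmetry and solve the resulting relations for half of the coefficients. Two other earlier results are related. Zhou [9] treats arbitrary spectral singularities by enlarging the data. For Schrödinger operators it is well known that fast decay makes the bound state data superfluous, see e.g. [10].

Section 2 describes the operators and the classes of potentials. Section 3 treats the FAS and the RHP. Section 4 contains the reduced sets (Theorems 1 and 2) and their optimality (Theorem 3). Two lemmas are proved in the appendices.

## 2. Preliminaries

### 2.1. The Lax operators

We use the following standard facts [11, 12]. Let $\mathfrak g$ be a complex simple Lie algebra and $G$ its simply connected group, realized by matrices. An affine algebra whose diagram has $r+1$ nodes is realized by generators $e_i,f_i\in\mathfrak g$, $0\le i\le r$, and a Coxeter automorphism $C$ of order $h$:
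$$Ce_i=\omega e_i,\qquad Cf_i=\omega^{-1}f_i,\qquad \omega=e^{2\pi i/h}.$$
The fixed subalgebra $\mathfrak g^{(0)}$ is abelian, has dimension $r$ and is spanned by the $[e_i,f_i]$. We normalize the generators so that the Chevalley involution $\theta$ and the antilinear compact involution $\tau$ descend to $\mathfrak g$. Both interchange $e_i$ and $-f_i$.

Let $n_i$ be the dual Kac labels. The element $J=\sum\sqrt{n_i}\,e_i$ is regular semisimple and commutes with $J^*=\sum\sqrt{n_i}\,f_i$. Its centralizer $\mathfrak h$ is a Cartan subalgebra with $\mathfrak h\cap\mathfrak g^{(0)}=0$. We write $H$ for its torus, $\Delta$ for its roots and $\mathfrak h^\perp$ for the sum of its root spaces. Then $\mathfrak g^{(0)}\subset\mathfrak h^\perp$.

The spectral problem is
$$\psi_x=(\lambda J+Q(x))\psi,\qquad Q(x)\in\mathfrak g^{(0)}. \tag{2.1}$$
The operators of [5] take this form after a constant similarity and a rescaling of $Q$ and $\lambda$. We call $m=\int Q\,dx$ the *mean* of $Q$. It is conserved by the mKdV flows. We abbreviate $g^x=e^{\lambda Jx}ge^{-\lambda Jx}$.

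### 2.2. The classes of potentials

Let $\gamma_k$ be a nondecreasing log-convex sequence with $\gamma_0=1$ and $\gamma_{k+1}\le A^{k+1}\gamma_k$. Here and below $A$ and $c$ denote constants independent of $k$. The class $\mathcal Q_\gamma$ consists of the potentials such that, for some $A$,
$$\int|x|^k|Q(x)|\,dx\le A^{k+1}k!\,\gamma_k,\qquad k\ge0 .$$
No smoothness is required. *Carleman's condition* is
$$\sum_{k\ge0}\frac{\gamma_k}{(k+1)\gamma_{k+1}}=\infty. \tag{2.2}$$
The choice $\gamma_k=1$ gives the exponentially decaying potentials. Decay like $e^{-c|x|/\log^p|x|}$ corresponds to $\gamma_k=\prod_{j\le k}\log^p(j+e)$, and then (2.2) holds exactly when $p\le1$.

We use the Denjoy–Carleman theorem [13, §1.3]. The functions on an interval or a ray with
$$|f^{(k)}|\le A^{k+1}k!\,\gamma_k \tag{2.3}$$
form an algebra. If (2.2) holds, such a function vanishes identically once its Taylor series vanishes at one point. If (2.2) fails, the algebra contains nonzero functions with support in any given interval.

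## 3. The Riemann–Hilbert problem

### 3.1. General aspects

Let $l_\nu$ be the ray $\arg\lambda=\pi\nu/h$, with $\nu$ taken modulo $2h$. Let $\Omega_\nu$ be the open sector between $l_\nu$ and $l_{\nu+1}$. The next lemma is essentially known, cf. [4, 5, 7]. Appendix A gives a proof for all affine types.

**Lemma 1.**

*i) The automorphism $C$ splits $\Delta$ into $r$ orbits of length $h$. The root vectors can be chosen so that $CE_\alpha=E_{C\alpha}$ and $[E_\alpha,E_{-\alpha}]$ is the coroot of $\alpha$.*

*ii) Each line $\operatorname{Re}\lambda\alpha(J)=0$ consists of two of the rays $l_\nu$. The roots attached to one ray generate a direct sum of copies of $sl(2)$.*

The roots with $\operatorname{Re}\lambda\alpha(J)>0$ in $\Omega_\nu$ form a positive system $\Delta_\nu$. Let $N_\nu$ be its unipotent group and $\Pi_\nu$ its set of fundamental weights. The set $\delta_\nu=\Delta_\nu\setminus\Delta_{\nu-1}$, possibly empty, consists of mutually orthogonal simple roots of $\Delta_\nu$. Every root lies in exactly one $\delta_\nu$, and $C\delta_\nu=\delta_{\nu+2}$.

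For $\mu\in\Pi_\nu$ let $v_\mu$ be a vector of weight $\mu$ in the corresponding fundamental module, and let $v_\mu^*$ be the dual weight covector. Put $g_{\mu\mu'}=v_\mu^*gv_{\mu'}$. Given $\alpha\in\delta_\nu$, let $\mu\in\Pi_\nu$ be dual to $\alpha$. Set $\mu'=\mu-\alpha\in\Pi_{\nu-1}$ and $v_{\mu'}=E_{-\alpha}v_\mu$, and define
$$\sigma_\alpha^+(g)=-\frac{g_{\mu\mu'}}{g_{\mu\mu}},\qquad \sigma_\alpha^-(g)=-\frac{g_{\mu'\mu}}{g_{\mu'\mu'}}. \tag{3.1}$$
These are rational functions on the variety $H\backslash G$, which has dimension $rh$. For $X=\sum X_\beta E_\beta$ they satisfy
$$\sigma^\pm_{C\alpha}(Cg)=\sigma_\alpha^\pm(g),\qquad \sigma_\alpha^\pm(e^X)=-X_{\pm\alpha}+O(|X|^2). \tag{3.2}$$

If $g_{\mu\mu}\ne0$ for all $\mu\in\Pi_\nu$, then $g$ has a Gauss decomposition $g=B_\nu U_\nu^{-1}$. Here $U_\nu\in N_\nu$ and $B_\nu$ lies in the opposite Borel subgroup. To compare adjacent sectors, first write $g=R^-g_LR^{-1}$. Here $R\in N_\nu\cap N_{\nu-1}$, the factor $R^-$ lies in the opposite unipotent group, and $g_L$ lies in the Levi subgroup with roots $\pm\delta_\nu$. Decomposing $g_L$ in both orders gives
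$$U_\nu=RS_\nu^+,\qquad U_{\nu-1}=RS_\nu^-,\qquad S_\nu^\pm=\exp\sum_{\alpha\in\delta_\nu}\sigma_\alpha^\pm(g)E_{\pm\alpha}.$$
Hence
$$G_\nu:=(S_\nu^-)^{-1}S_\nu^+=U_{\nu-1}^{-1}U_\nu=B_{\nu-1}^{-1}B_\nu. \tag{3.3}$$

### 3.2. The fundamental analytic solutions

Suppose first that $Q$ has compact support. Let $\phi$ be the solution of (2.1) equal to $e^{\lambda Jx}$ for $x\ll0$. For $x\gg0$ it equals $e^{\lambda Jx}T(\lambda)$, and $T(\omega\lambda)=C(T(\lambda))$. Put
$$a_\mu=T_{\mu\mu},\qquad s_\alpha^\pm=\sigma_\alpha^\pm(T),\qquad \xi_\nu=\phi\,U_\nu(T)\,e^{-\lambda Jx}. \tag{3.4}$$
We consider $s_\alpha^\pm$, $\alpha\in\delta_\nu$, on $l_\nu$, and $\xi_\nu$ on $\overline\Omega_\nu$. We consider $a_\mu$ on the convex cone $K_\mu$, the union of those $\overline\Omega_\nu$ for which $\mu\in\Pi_\nu$. Then
$$\partial_x\xi_\nu=\lambda[J,\xi_\nu]+Q\xi_\nu,\qquad \xi_\nu=\xi_{\nu-1}G_\nu^x\ \text{ on }l_\nu. \tag{3.5}$$

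**Lemma 2.** *Let all moments of $|Q|$ be finite. Then the functions (3.4) for the truncations of $Q$ to $[-\ell,\ell]$ converge as $\ell\to\infty$, away from the zeros of the limiting $a_\mu$. The limits satisfy (3.5) and have the following properties.*

*i) Each $a_\mu$ is smooth on $K_\mu$, is holomorphic inside, and tends to $1$ at infinity. If $Q\in\mathcal Q_\gamma$, the numerators and denominators of the $s_\alpha^\pm$ satisfy (2.3) on their rays.*

*ii) Each $\xi_\nu$ is a polynomial in the $1/a_\mu$, $\mu\in\Pi_\nu$, whose coefficients are smooth on $\overline\Omega_\nu$ and holomorphic inside. It tends to $1$ as $\lambda\to\infty$. For $\lambda\in\Omega_\nu$ it is the only solution of the differential equation (3.5) that is bounded in $x$ and tends to $1$ as $x\to-\infty$.*

*iii) The Taylor series of $T$ and $\phi$ at $\lambda=0$ converge coefficientwise to formal series $\mathbf T$ and $\boldsymbol\phi$, with $\mathbf T(0)=e^m$. After denominators are cleared, the expansions of the limits at $0$ are obtained by substituting $\mathbf T$ and $\boldsymbol\phi$ in (3.4).*

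*Proof.* i) Put $\Lambda=\lambda(J-\mu(J))$. The functions $\eta_\mu^-=e^{-\lambda\mu(J)x}\phi v_\mu$ and $\eta_\mu^+=e^{\lambda\mu(J)x}v_\mu^*T\phi^{-1}$ satisfy
$$\eta_\mu^-(x)=v_\mu+\int_{-\infty}^xe^{\Lambda(x-y)}Q(y)\eta_\mu^-(y)\,dy,\qquad \eta_\mu^+(x)=v_\mu^*+\int_x^\infty\eta_\mu^+(y)Q(y)e^{\Lambda(y-x)}\,dy .$$
On $K_\mu$ the exponentials have norm at most one, so the iterations converge for every integrable $Q$. Taking $k\ge1$ derivatives in $\lambda$ costs at most a factor $(c|x-y|)^k$, where $y$ is the integration variable farthest from $x$. Therefore
$$|\partial_\lambda^k\eta_\mu^\pm(x)|\le c^ke^{c\|Q\|_1}\int|x-y|^k|Q(y)|\,dy .$$
The truncations converge with all derivatives, by dominated convergence.

Since $Q\in\mathfrak h^\perp$ and $J$ is regular, the Riemann–Lebesgue lemma shows that the first iterates tend to zero as $\lambda\to\infty$, uniformly in $x$. Thus $\eta_\mu^-\to v_\mu$ and $\eta_\mu^+\to v_\mu^*$. Now i) follows from $T_{\mu\mu'}=\eta_\mu^+(0)\eta_{\mu'}^-(0)$.

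ii) The point $(v_\mu,v_\mu^*)_{\mu\in\Pi_\nu}$ has trivial stabilizer in $G$. Its orbit is closed by the Kempf–Ness criterion [14], since the moment maps of $v_\mu$ and $v_\mu^*$ cancel. Hence every $g\in G$ is a fixed polynomial in the vectors $gv_\mu$ and $v_\mu^*g^{-1}$. For $g=\xi_\nu$ these vectors are
$$\xi_\nu v_\mu=\eta_\mu^-,\qquad v_\mu^*\xi_\nu^{-1}=\eta_\mu^+/a_\mu .$$
This gives the convergence, the polynomial form, the boundedness in $x$ and the limit in $\lambda$.

For $\lambda\in\Omega_\nu$ the integral equations give $\eta_\mu^-\to v_\mu$ and $\eta_\mu^+\to a_\mu v_\mu^*$ as $x\to-\infty$. So $\xi_\nu\to1$. Any other solution is $\xi_\nu g^x$ with $g$ constant. If $g^x$ is bounded on $\mathbb R$, its entries have constant modulus, and $g^x\to1$ forces $g=1$.

iii) We have
$$T=\sum_p\int_{y_1>\dots>y_p}e^{-\lambda Jy_1}Q(y_1)e^{\lambda J(y_1-y_2)}\cdots Q(y_p)e^{\lambda Jy_p}\,dy. \tag{3.6}$$
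The $k$-th derivative of the integrand at $\lambda=0$ is bounded by $c^k(|y_1|+|y_p|)^k\prod|Q(y_j)|$. So the Taylor coefficients converge, and the same argument applies to $\phi$. With denominators cleared, the formulas (3.4) are polynomial identities, and their Taylor coefficients pass to the limit. Finally $\mathbf T(0)=e^m$ because $\mathfrak g^{(0)}$ is abelian. ∎

The zeros of $a_\mu$ inside $K_\mu$ are the *eigenvalues*. Its zeros on the boundary are the *spectral singularities*. We call $Q$ *regular* if it has neither. We call it *super-exponential* if $\int e^{c|x|}|Q|\,dx<\infty$ for every $c$. The next lemma contains the uniqueness theorem of [5] for regular potentials.

**Lemma 3.** *Let $Q$ and $\tilde Q$ have finite moments, and let all zeros of $a_\mu$ and $\tilde a_\mu$ in $K_\mu$ have finite order. Suppose that $s_\alpha^\pm=\tilde s_\alpha^\pm$ for all $\alpha$. Then $P=\tilde\xi_\nu\xi_\nu^{-1}$ is a rational function of $\lambda$ whose poles are eigenvalues of $Q$ or $\tilde Q$. If there are no eigenvalues, or if both potentials are super-exponential, then $Q=\tilde Q$.*

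*Proof.* The zeros are isolated and lie in a bounded set, so there are finitely many. By (3.5), $P$ has no jumps. By Lemma 2 ii), it grows at most like a power near each zero and tends to $1$ at infinity. Hence it is rational.

Consider $\lambda=0$. By (3.3), $U_0^{-1}U_h=G_1\cdots G_h$, and $N_0\cap N_h=\{1\}$. So the sewing functions determine $U_0$, and $U_0(\tilde{\mathbf T})=U_0(\mathbf T)$ over the field $\mathbb C((\lambda))$. The Laurent series of $P$ is therefore $\tilde{\boldsymbol\phi}\boldsymbol\phi^{-1}$, which has no pole.

Next let $\lambda_0\ne0$ be a point of $l_\nu$ that is not an eigenvalue. On this ray $P=\tilde\Xi\,\Xi^{-1}$, where $\Xi=\xi_\nu((S_\nu^+)^x)^{-1}$. We have $\Xi v_\mu=\eta_\mu^-$ for all $\mu\in\Pi_\nu$. If $\mu\in\Pi_\nu\cap\Pi_{\nu-1}$, then $v_\mu^*\Xi^{-1}=\eta_\mu^+/a_\mu$. Here $a_\mu(\lambda_0)\ne0$, because $\lambda_0$ is interior to $K_\mu$. Otherwise $\mu$ is dual to some $\alpha\in\delta_\nu$. The decomposition $T=R^-T_LR^{-1}$ for the truncations then gives, in the limit,
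$$v_\mu^*\Xi^{-1}=\frac{T_{\mu'\mu'}\,\eta_\mu^+-T_{\mu\mu'}\,e^{\lambda\alpha(J)x}\eta_{\mu'}^+}{T_{\mu\mu}T_{\mu'\mu'}-T_{\mu\mu'}T_{\mu'\mu}} .$$
The denominator is the value of the character $2\mu-\alpha$ on $T_L$. This weight is orthogonal to $\delta_\nu$. So the denominator is a monomial in the functions $a$ indexed by $\Pi_\nu\cap\Pi_{\nu-1}$, and it does not vanish at $\lambda_0$. By the polynomial formula in the proof of Lemma 2 ii), $\Xi$ and $\tilde\Xi$ are bounded on $l_\nu$ near $\lambda_0$. Thus $P$ has no pole there.

If there are no eigenvalues, it follows that $P=1$. For super-exponential potentials, (3.6) and its analogue for $\phi$ converge for all $\lambda$. Then $P=\tilde\phi\phi^{-1}$ is entire, and again $P=1$. In both cases (3.5) gives $Q=\tilde Q$. ∎

## 4. The minimal set of scattering data

By (3.2), $s_{C\alpha}^\pm(\omega\lambda)=s_\alpha^\pm(\lambda)$. So each reflection coefficient is specified by a *label*, which consists of an orbit of roots and a sign. The $2r$ labels correspond to the members of the set
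$$\mathcal T_1=\{s_\alpha^\pm:\alpha\in\delta_0\}\cup\{s_\alpha^\pm:\alpha\in\delta_1\}$$
of [5]. The substitution $Q(x)\mapsto-Q(-x)$, $\lambda\mapsto-\lambda$ inverts $T$ and turns $\mathcal T_1$ into $\mathcal T_2$, so we discuss only $\mathcal T_1$.

For a set $I$ of labels, let $\mathcal T_I\subset\mathcal T_1$ be the corresponding coefficients. Let $\sigma_I$ be the corresponding family of $|I|h$ functions (3.1). We call $I$ *nondegenerate at $m$* if the denominators of $\sigma_I$ do not vanish at $e^m$ and the differentials of $\sigma_I$ span the cotangent space of $H\backslash G$ there. If this holds at one $m$, then it holds for *generic* $m$, that is, for $e^m$ outside a proper algebraic subset of the torus $\exp\mathfrak g^{(0)}$.

### 4.1. The general case

**Theorem 1.** *For every affine algebra, the set of the $r$ labels with sign $+$ is nondegenerate at $m=0$ and at generic $m$.*

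*Assume (2.2), and let $I$ be any set that is nondegenerate at $m$. Let $Q,\tilde Q\in\mathcal Q_\gamma$ have mean $m$ and the same data $\mathcal T_I$. Then:*

*i) their full sets $\mathcal T_1$, and hence all their sewing functions, coincide;*

*ii) their FAS differ by a rational factor whose poles are eigenvalues;*

*iii) if there are no eigenvalues, then $Q=\tilde Q$, whatever the spectral singularities;*

*iv) if both potentials are super-exponential, then $Q=\tilde Q$, whatever the spectrum.*

*Proof.* By (3.2), the $rh$ functions $\sigma_\alpha^+$, $\alpha\in\Delta$, are local coordinates on $H\backslash G$ at the identity. This proves the first statement.

Since $a_\mu\to1$ at infinity, Lemma 2 i) and the Denjoy–Carleman theorem show that $a_\mu$ is not flat at any point of the boundary rays of $K_\mu$. So all its zeros have finite order. In particular $\mathbf T_{\mu\mu}\ne0$, and $s_\alpha^\pm$ has the Laurent expansion $\sigma_\alpha^\pm(\mathbf T)$ at $0$.

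By the Coxeter symmetry, each given coefficient determines the $h$ coefficients of its orbit. Thus the equality of the data $\mathcal T_I$ yields
$$\sigma(\mathbf T)=\sigma(\tilde{\mathbf T})\qquad\text{for all }\sigma\in\sigma_I. \tag{4.1}$$
The formal curves $H\mathbf T$ and $H\tilde{\mathbf T}$ both start at $He^m$, where $\sigma_I$ contains a system of local coordinates. Hence
$$H\mathbf T=H\tilde{\mathbf T}. \tag{4.2}$$

Consequently $\sigma_\alpha^\pm(\mathbf T)=\sigma_\alpha^\pm(\tilde{\mathbf T})$ for every root and both signs. Write $s_\alpha^\pm=b/a$ and $\tilde s_\alpha^\pm=\tilde b/\tilde a$ as in (3.1). The function $b\tilde a-\tilde ba$ satisfies (2.3) on its ray and is flat at $0$, so it vanishes. This proves i). Items ii)–iv) now follow from Lemma 3. ∎

### 4.2. The $A_{n-1}^{(1)}$ case

Here $h=n$ and $r=n-1$. We index the matrices by $\mathbb Z_n$ and take
$$J=\operatorname{diag}(\omega^j),\qquad C(g)_{ab}=g_{a+1,b+1}.$$
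Then $Q$ is a circulant matrix with zero diagonal. The roots in $\delta_\nu$ have root vectors $E_{ab}$, where $a,b$ are integers with $a+b=-\nu$ and $0<b-a<n$. With $V=\{a+1,\dots,b-1\}$, formula (3.1) becomes
$$\sigma_{ab}^+=-\frac{g_{ab}-g_{aV}g_{VV}^{-1}g_{Vb}}{g_{aa}-g_{aV}g_{VV}^{-1}g_{Va}},\qquad \sigma_{ab}^-=-\frac{g_{ba}-g_{bV}g_{VV}^{-1}g_{Va}}{g_{bb}-g_{bV}g_{VV}^{-1}g_{Vb}}. \tag{4.3}$$
The orbit is determined by $k=b-a$, so $\mathcal T_1=\{s_k^\pm:1\le k\le n-1\}$. The odd $k$ belong to one ray and the even $k$ to the other.

**Theorem 2.**

*i) Assume (2.2). Conclusions i)–iv) of Theorem 1 hold for any $Q,\tilde Q\in\mathcal Q_\gamma$ that share the $n-1$ functions*
$$\{s_k^+:k\le n/2\}\cup\{s_k^-:k<n/2\}.$$
*No condition on the means is needed.*

*ii) If $n$ is odd, every set of $n-1$ labels is nondegenerate at generic $m$.*

*iii) If $n$ is even, the set $\{s_1^\pm,s_3^\pm,\dots,s_{n-3}^\pm,s_{n-1}^-\}$ is nondegenerate at generic $m$.*

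*In particular, for every $n$ and a given generic mean, Theorem 1 applies to the data on a single ray.*

*Proof.* The functions (4.3) do not change when the rows of $g$ are rescaled. So we may normalize $g_{aa}=1$.

i) Take $g=\mathbf T$ over $\mathbb C((\lambda))$. Its principal minors on proper cyclic intervals are the series $\mathbf T_{\mu\mu}$, which are nonzero. So (4.3) expresses $g_{ab}$ through $\sigma_{ab}^+$, and $g_{ba}$ through $\sigma_{ab}^-$, using only entries $g_{ij}$ with $|i-j|<b-a$. This is a recursion of Schur–Levinson type. By induction on $b-a$, the equalities (4.1) determine all $g_{ij}$ with $-n/2<j-i\le n/2$. These are all the entries. Hence (4.2) holds, and the proof of Theorem 1 applies from there on.

For ii) and iii) it suffices to find one invertible circulant $g$ at which the differentials have no common kernel, since every such $g$ is a multiple of some $e^m$. The kernel is invariant under $C$. So we need only test the tangent vectors
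$$X_{ab}=\zeta^a t_{b-a},\qquad t_0=0,\qquad \zeta^n=1,$$
against one function from each label.

ii) Let $g_{ab}=c_{b-a}$ with $c_0=1$ and $c=(c_1,\dots,c_{n-1})$ small. The labels are represented by $y_d=-\sigma_{0d}^+$ and $z_d=-\sigma_{dn}^-$ for $0<d<n$. Up to cubic terms in the off-diagonal entries,
$$y_d=g_{0d}-\sum_{0<j<d}g_{0j}g_{jd},\qquad z_d=g_{0d}-\sum_{d<j<n}g_{0j}g_{jd}.$$
Both differentials equal $t_d+O(|c|)$ on $X$. The substitution $j\mapsto d-j$ modulo $n$ preserves both ranges of summation, so
$$d(y_d-z_d)(X)=\sum_{0<j<n}\operatorname{sgn}(j-d)\,(1+\zeta^{d-j})\,c_{d-j}\,t_j+O(|c|^2).$$

Let $D$ be the set of indices $d$ for which both $y_d$ and $z_d$ are chosen, and $D'$ the set for which neither is chosen. These sets are disjoint and have the same size. The determinant of the $n-1$ chosen differentials is
$$\pm\det\big[\kappa_{dj}\,c_{d-j}\big]_{d\in D,\ j\in D'}+O(|c|^{|D|+1}),\qquad \kappa_{dj}=\pm(1+\zeta^{d-j}).$$
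All $\kappa_{dj}$ are nonzero, because $\zeta$ has odd order.

Such a determinant is a nonzero polynomial, by an argument used for Snevily's conjecture in [15]. Pick a variable that occurs in the matrix. It occurs at most once in each row and each column. So the coefficient of its highest possible power is a nonzero multiple of a smaller determinant of the same form, and induction applies. A generic small $c$ therefore works for all $\zeta$.

iii) Take $g_{aa}=1$, $g_{a+1,a}=-\rho$ and all other entries zero, with $\rho$ large. The principal minors on proper cyclic intervals equal $1$. For $k\le n-2$ the block of $g$ on $\{0,\dots,k\}$ is lower triangular, so $d\sigma_{0k}^+(X)=-t_k$.

For $k\le n-1$, the numerator and the denominator of the fraction defining $\sigma_{0k}^-$ in (4.3) equal $-\rho^k$ and $1$. Their differentials are
$$\sum_{a=1}^k\sum_{b=0}^{k-1}\rho^{k-a+b}X_{ab}\qquad\text{and}\qquad\sum_{a=1}^k\rho^{k-a}X_{ak}.$$
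Putting $w_j=\rho^jt_j$ for $0<j<n$, we obtain
$$-\rho^{-k}d\sigma_{0k}^-(X)=\sum_{j=1}^{k-1}(\zeta+\dots+\zeta^{k-j})\,w_j+\rho^{-n}\sum_{j=1}^k(\zeta^j+\dots+\zeta^k)\,w_{n-j}.$$

Let $X$ lie in the common kernel. The labels $s_1^+,s_3^+,\dots,s_{n-3}^+$ and $s_1^-$ give $w_j=0$ for all odd $j$. The labels $s_3^-,\dots,s_{n-1}^-$ then give a square system for $w_2,w_4,\dots,w_{n-2}$. As $\rho\to\infty$ its matrix tends to a triangular matrix with diagonal entries $\zeta$. Hence $X=0$ for large $\rho$. ∎

**Remark 1.** Item iii) is a nonlinear effect, since to first order in $Q$ these coefficients do not involve the even diagonals of $Q$. It cannot hold for all means. Indeed, if the odd diagonals of $Q$ vanish, so do all $s_k^\pm$ with odd $k$.

### 4.3. Optimality

**Theorem 3.** *For every affine algebra and every sufficiently small $m\in\mathfrak g^{(0)}$ the following holds.*

*i) If $|I|<r$, there are two distinct regular, exponentially decaying Schwartz potentials with mean $m$ and the same data $\mathcal T_I$.*

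*ii) If (2.2) fails, then for each of the $2r$ labels there are two regular Schwartz potentials in $\mathcal Q_\gamma$ with mean $m$ whose sets $\mathcal T_1$ differ in that coefficient only.*

For the proof we need potentials with prescribed data. Let $d(\lambda)$ be the distance from $\lambda$ to the union of the rays. Fix $\gamma$ and $\beta\ge1$. For a $C^1$ function $X$ on $\mathbb C$, let $\|X\|$ be the least $\varepsilon$ such that
$$|X|\le\varepsilon e^{-|\lambda|},\qquad |\bar\partial X|\le\varepsilon e^{-|\lambda|}\gamma_k\,(2\beta d(\lambda))^k\quad\text{for all }k\ge0. \tag{4.4}$$
By the chain rule, a holomorphic map that vanishes at $0$ takes functions of small norm to functions of small norm.

**Lemma 4.** *Let $Z=e^X$, where $X:\mathbb C\to\mathfrak g$ has sufficiently small norm and $Z(\omega\lambda)=C(Z(\lambda))$. Then there is a regular Schwartz potential $Q\in\mathcal Q_\gamma$ with mean $X(0)$ and with $s_\alpha^\pm(\lambda)=\sigma_\alpha^\pm(Z(\lambda))$ on all rays.*

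The proof is in Appendix B.

*Proof of Theorem 3.* Take a smooth $\mathbb Z_h$-invariant function $\kappa$ with bounded gradient, equal to $1$ where $d\le1$ and to $0$ where $d\ge2$. The functions $u_j=\lambda^je^{-\lambda^{2h}}\kappa(\lambda)$ have finite norm already for $\gamma_k=1$. For small $m,m'\in\mathfrak g^{(0)}$ put
$$Z=\exp(u_0m+u_{2h}m'). \tag{4.5}$$

i) On the $r$-dimensional torus $\exp\mathfrak g^{(0)}$, the functions (3.1) with the same label coincide. So $\sigma_I$ restricts to fewer than $r$ functions. By linear algebra over the ring of holomorphic germs at $1$, some holomorphic vector field $Y\not\equiv0$ on the torus annihilates all of them. Let $\Phi_t$ be its flow.

Choose $m'$ so that $Y$ does not vanish at $Z(1)$. For small $\varepsilon\neq0$ set $\tilde Z(\lambda)=\Phi_{\varepsilon u_{2h}(\lambda)}(Z(\lambda))$. Lemma 4 with $\gamma_k=1$ gives two potentials with mean $m$ and the same data $\mathcal T_I$. At the point of modulus one on each ray, $Z$ and $\tilde Z$ take the distinct values $Z(1)$ and $\tilde Z(1)$. By (3.2) some $\sigma_\alpha^+$ separates these values. Hence the potentials differ.

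ii) Take $f\not\equiv0$ satisfying (2.3) and supported in $[1,2]$. We use an almost analytic extension of $f$, as in Dyn'kin [16]. Let $\chi\in C_0^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$. Put $y_0=1$, $y_k=\gamma_{k-1}/\gamma_k$, $\chi_k(y)=\chi(\beta y/y_k)$ and
$$u(t+iy)=\sum_{k\ge0}f^{(k)}(t)\frac{(iy)^k}{k!}\chi_k(y).$$
Since $\gamma_ky_k^k\le1$, the series converges in $C^1$ for large $\beta$, and
$$2\bar\partial u=if\chi_0'+\sum_{k\ge0}f^{(k+1)}(t)\frac{(iy)^k}{k!}\Big[\chi_k-\chi_{k+1}-\frac{y\chi_{k+1}'}{k+1}\Big].$$
The bracket is bounded and vanishes unless $y_{k+1}/2\le\beta|y|\le y_k$. In that range log-convexity gives $\gamma_k(\beta|y|)^k\le\inf_j\gamma_j(2\beta|y|)^j$. So for large $\beta$ the function $u$ has finite norm (4.4), and its support is close to $[1,2]$. Rotate it to the ray $l_\nu$ that carries the given label.

By (3.2), the functions $\sigma_\alpha^\pm$, $\alpha\in\delta_\nu$, are part of a coordinate system on $G$ near $1$. Let $\Phi_t$ shift the chosen coordinate by $t$ and fix the others. Put $\tilde Z=\Phi_{\varepsilon u}(Z)$ on the support of $u$. Extend this to the rotated supports by the Coxeter symmetry, and put $\tilde Z=Z$ elsewhere. Lemma 4, applied to $Z$ and $\tilde Z$, gives the two potentials. ∎

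### 4.4. The $A_5^{(1)}$ and $A_5^{(2)}$ cases

Assume (2.2). For $A_5^{(1)}$ the ten functions of [5] can always be replaced by the five functions $s_1^\pm,s_2^\pm,s_3^+$. For a given generic mean one can instead use $s_1^\pm,s_3^\pm,s_5^-$, which lie on one ray. No four functions suffice.

For $A_5^{(2)}$, with a given zero or generic mean, the six functions of [5] can be replaced by the three functions $s_\alpha^+$. No two suffice.

In contrast with $A_5^{(1)}$, here both rays are needed. The eigenvalues of $J$ are proportional to $0$ and the fifth roots of unity. The ray whose root involves the zero eigenvalue carries only two labels, which are too few by Theorem 3 i). The roots of the other ray vanish on the traceless part $K$ of $J^5$, and $CK=\omega^5K$. Conjugating (4.5) by $\exp(\varepsilon u_5K)$ multiplies $\sigma_\alpha^\pm$ by $e^{\pm\varepsilon u_5\alpha(K)}$. This preserves the mean and the data on the second ray. For generic small $m'$ it changes the data on the first ray. Lemma 4 then gives two distinct potentials with the same data on the second ray.

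## 5. Discussion and conclusions

The sets of [4–7] cannot be reduced in the Schwartz class, or in any class $\mathcal Q_\gamma$ for which (2.2) fails. When (2.2) holds, exactly half of their members are redundant. Each coefficient evolves linearly under the mKdV flows [5], so the fast decay is needed at only one instant.

We leave two questions open. Outside the series $A_{n-1}^{(1)}$ we prescribe the mean, and we have not described the exceptional means. We also do not know whether Theorem 2 ii) holds for even $n$, where the factors $1+\zeta^{d-j}$ may vanish.

## Appendix A. Proof of Lemma 1

We have $(C\alpha)(J)=\omega^{-1}\alpha(J)\ne0$, so every orbit has length $h$. Since $C^h=1$, we may set $E_{C^p\alpha}=C^pE_\alpha$ and then rescale each orbit to normalize the commutators. As $\mathfrak h\cap\mathfrak g^{(0)}=0$, the orbit sums $\sum_pE_{C^p\alpha}$ form a basis of $\mathfrak g^{(0)}$. So there are $r$ orbits.

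Both $\theta$ and $\tau$ send $J$ to $-J^*\in\mathfrak h$, so both preserve $\mathfrak h$. Since $\tau$ is compact, $\alpha(J^*)=\overline{\alpha(J)}$. Hence $(\theta\alpha)(J)=-\overline{\alpha(J)}$. The involution $\theta$ permutes the root spaces and changes the sign of each orbit sum. So for some $p$,
$$\theta E_\alpha=-E_{C^p\alpha},\qquad -\overline{\alpha(J)}=\omega^{-p}\alpha(J).$$
If $\lambda\ne0$ and $\operatorname{Re}\lambda\alpha(J)=0$, this gives $\bar\lambda/\lambda=\omega^p$. Thus $\lambda$ lies on some $l_\nu$, and $p$ depends only on the ray.

The automorphism $C^{-p}\theta$ therefore changes the sign of $E_\alpha$ for every root attached to that ray. If the sum of two such roots were a root, it would be attached to the same ray, while its root vector would be fixed. This contradiction proves ii). ∎

## Appendix B. Proof of Lemma 4

We replace the RHP by a $\bar\partial$ problem, in the manner of McLaughlin and Miller [17]. Let $\varepsilon=\|X\|$ and decompose $Z=B_\nu U_\nu^{-1}$ on $\overline\Omega_\nu$. Put $F_\nu=U_\nu$ when $x\le0$, and $F_\nu=B_\nu$ when $x\ge0$. In $\Omega_\nu$ write
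$$W=F_\nu\,\bar\partial(F_\nu^{-1})=W_0+W_1,\qquad W_0\in\mathfrak h,\quad W_1\in\mathfrak h^\perp .$$
For the first choice of $F_\nu$ we have $W_0=0$. For both choices $|W_1^x|\le c\,e^{-c'|x|d(\lambda)}|\bar\partial X|$ with $c'>0$. So (4.4) gives
$$|W_0|\le c\varepsilon e^{-|\lambda|},\qquad |x|^k|W_1^x|\le\varepsilon A^{k+1}k!\,\gamma_k\,e^{-|\lambda|}. \tag{B.1}$$

For small $\varepsilon$ the equation
$$\Psi(x,\lambda)=1+\frac1\pi\int_{\mathbb C}\frac{\Psi(x,z)W^x(z)}{\lambda-z}\,d^2z \tag{B.2}$$
has a unique bounded continuous solution, given by a Neumann series. It satisfies $\bar\partial\Psi=\Psi W^x$ and $\Psi=1+\Psi_1(x)/\lambda+o(1/\lambda)$. By Liouville's theorem $\det\Psi=1$, and $\Psi$ fixes every tensor annihilated by $\mathfrak g$. The group $G$ is the stabilizer of such tensors, so $\Psi\in G$.

The functions $\xi_\nu=\Psi F_\nu^x$ are holomorphic in the sectors, continuous on their closures, and tend to $1$ at infinity. By (3.3) their jumps are $G_\nu(Z)^x$. By Liouville's theorem these properties determine them. Hence $C(\xi_\nu(\lambda))=\xi_{\nu+2}(\omega\lambda)$. Both choices of $F_\nu$ can be used for $x$ near $0$, and for the same reason they give the same $\xi_\nu$.

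The function $\Psi_x-\lambda[J,\Psi]$ solves the same $\bar\partial$ equation as $\Psi$. It is bounded and tends to $Q(x):=-[J,\Psi_1(x)]$ at infinity. So it equals $Q\Psi$, and $\xi_\nu$ satisfies (3.5). This equation shows that $Q\in\mathfrak g$, and the symmetry of $\xi_\nu$ shows that $Q\in\mathfrak g^{(0)}$.

If $W_1$ is omitted from (B.2), the solution commutes with $J$. Therefore $|Q(x)|\le c\sup_\lambda e^{|\lambda|}|W_1^x|$. Applying (B.1) with $k$ and with $k+2$, we get $Q\in\mathcal Q_\gamma$ and $\|Q\|_1=O(\varepsilon)$. Differentiation in $x$ only multiplies $W_1^x$ by powers of $\lambda\operatorname{ad}J$, so $Q$ is a Schwartz function. It is regular because $a_\mu=1+O(\varepsilon)$ on $K_\mu$.

For $\lambda\in\Omega_\nu$ the function $\xi_\nu$ is bounded in $x$ and tends to $1$ as $x\to-\infty$. By Lemma 2 ii) it is the FAS of $Q$. Comparing the jumps gives $s_\alpha^\pm=\sigma_\alpha^\pm(Z)$. At $\lambda=0$ this reads $\sigma_\alpha^+(e^m)=\sigma_\alpha^+(e^{X(0)})$ for all $\alpha$. Both $m$ and $X(0)$ are small elements of $\mathfrak h^\perp$, so (3.2) gives $m=X(0)$. ∎

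## References

1. A. V. Mikhailov, *The reduction problem and the inverse scattering method*, Physica D 3 (1981).
2. A. B. Shabat, *Inverse-scattering problem for a system of differential equations*, Funct. Anal. Appl. 9 (1975).
3. R. Beals, R. R. Coifman, *Scattering and inverse scattering for first order systems*, Comm. Pure Appl. Math. 37 (1984).
4. V. S. Gerdjikov, A. B. Yanovski, *CBC systems with Mikhailov reductions by Coxeter automorphism: I*, Stud. Appl. Math. 134 (2015).
5. V. S. Gerdjikov, *On the mKdV equations related to the Kac–Moody algebras $A_5^{(1)}$ and $A_5^{(2)}$*, arXiv:2106.06354.
6. V. S. Gerdjikov, *Nonlinear evolution equations related to Kac–Moody algebras $A_r^{(1)}$: spectral aspects*, Turkish J. Math. 46 (2022).
7. V. S. Gerdjikov, G. G. Grahovski, A. A. Stefanov, *Real Hamiltonian forms of affine Toda field theories: spectral aspects*, arXiv:2205.03844.
8. C. Charlier, J. Lenells, *The "good" Boussinesq equation: a Riemann–Hilbert approach*, arXiv:2003.02777.
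9. X. Zhou, *Direct and inverse scattering transforms with arbitrary spectral singularities*, Comm. Pure Appl. Math. 42 (1989).
10. X.-C. Xu, C.-F. Yang, *Determination of matrix potential from scattering matrix*, arXiv:1703.02731.
11. V. G. Drinfeld, V. V. Sokolov, *Lie algebras and equations of Korteweg–de Vries type*, J. Soviet Math. 30 (1985).
12. V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.
13. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
14. G. Kempf, L. Ness, *The length of vectors in representation spaces*, Lecture Notes in Math. 732, Springer, 1979.
15. B. Arsovski, *A proof of Snevily's conjecture*, Israel J. Math. 182 (2011); see also G. Harcos, G. Károlyi, G. Kós, arXiv:1004.0253.
16. E. M. Dyn'kin, *Pseudoanalytic extension of smooth functions. The uniform scale*, Amer. Math. Soc. Transl. (2) 115 (1980).
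17. K. T.-R. McLaughlin, P. D. Miller, *The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights*, Int. Math. Res. Papers (2006).
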